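\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pui}{\langle\langle t\rangle\rangle}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}
\title[Algebraic independence and the $2d$-Lotka-Volterra system]{Algebraic independence of the solutions of the general $2d$-Lotka-Volterra system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Lotka-Volterra system
\[x'=x(a_1x+a_2y+a_3),\qquad y'=y(b_1x+b_2y+b_3)\]
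with arbitrary complex coefficients. An obvious obstruction to the algebraic independence of its solutions is a non-constant rational function $f(x,y)$ satisfying $f'=\lambda f+\mu$ with $\lambda,\mu\in\C$. We prove that when there is no such function, the generic solutions form a strongly minimal and geometrically trivial set, and distinct generic solutions are algebraically independent over $\C$. There is one explicit family of exceptions, in which the only relation is given by a linear reflection. No non-resonance condition is imposed on the coefficients.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the two-dimensional Lotka-Volterra system
\begin{equation}\label{LV}
\begin{dcases}
x'=x(a_1x+a_2y+a_3)\\
y'=y(b_1x+b_2y+b_3),
\end{dcases}
\end{equation}
where the six coefficients are complex numbers. Its invariant curves and Liouvillian first integrals have been studied in depth; see Moulin Ollagnier \cite{MO} and Cair\'o, Giacomini and Llibre \cite{CGL}. We are interested in the algebraic relations between different solutions. Solutions are taken in any differential field extension of $\C$, and a solution $(x,y)$ is called \emph{generic} if $x$ and $y$ are algebraically independent over $\C$.

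Duan and Nagloo \cite{DN} treated the classical system, in which $a_1=b_2=0$ and the other coefficients are non-zero. Assuming $b_3/a_3\notin\Q$, they proved that the non-degenerate solutions form a strongly minimal set and that distinct non-constant ones are algebraically independent. They also obtained strong minimality, but not independence, for the family $a_1=b_3=0$. Duan, Eagles and Jimenez \cite{DEJ} weakened the hypothesis on the classical system to $a_3\neq b_3$, and found the relations between solutions of different classical systems. Their proof uses a criterion of Jaoui \cite{Jaoui} for minimality, which requires a singular point lying on no invariant curve. Whether such results extend to the full system \eqref{LV} is left open in \cite{DN}.

We settle this for all values of the coefficients. Call \eqref{LV} \emph{reducible} if some $f\in\C(x,y)\setminus\C$ satisfies
\[f'=\lambda f+\mu\qquad\text{with }\lambda,\mu\in\C.\]
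The generic solutions of a reducible system do not form a strongly minimal set. Moreover any two of its solutions in a field with constants $\C$, such as a field of meromorphic functions, are algebraically dependent. Our first result is that nothing else obstructs strong minimality.

\begin{thmx}\label{ThmA}
Suppose that \eqref{LV} is not reducible. Then it has at most one irreducible invariant curve besides the two axes. The generic solutions, which are the non-constant solutions lying on none of these curves, form a strongly minimal and geometrically trivial set.
\end{thmx}

If $a_1\neq b_1$ and $a_2\neq b_2$, we define the \emph{exponents} of the system by
\[\theta_x=\frac{a_1}{a_1-b_1},\qquad \theta_y=\frac{b_2}{b_2-a_2},\qquad\theta_\infty=1-\theta_x-\theta_y.\]
Taking $(a_1-b_1)x$ and $(b_2-a_2)y$ as new coordinates, and writing $a=a_3$, $b=b_3$, we then bring \eqref{LV} to the form
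\begin{equation}\label{NF}
\begin{dcases}
x'=x\big(\theta_xx+(\theta_y-1)y+a\big)\\
y'=y\big((\theta_x-1)x+\theta_yy+b\big).
\end{dcases}
\end{equation}
We say that the system is \emph{symmetric} if it has this form with $a=b$ and two equal exponents. A direct computation shows that it is then preserved by the reflection that sends $(x,y)$ to
\begin{equation}\label{refl}
(y,x)\ \text{ if }\theta_x=\theta_y,\qquad (x-y,-y)\ \text{ if }\theta_y=\theta_\infty,\qquad(-x,y-x)\ \text{ if }\theta_x=\theta_\infty.
\end{equation}
The main result is the following.

\begin{thmx}\label{ThmB}
Suppose that \eqref{LV} is not reducible, and let $(x_1,y_1),\ldots,(x_n,y_n)$ be distinct generic solutions. Then
\[\trdeg_\C\C(x_1,y_1,\ldots,x_n,y_n)=2n,\]
unless the system is symmetric and two of the solutions are exchanged by the reflection \eqref{refl}.
\end{thmx}

The hypothesis is necessary, and the following criteria help to check it.

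\begin{thmx}\label{ThmC}
The system \eqref{LV} is not reducible in either of the following cases.
\begin{enumerate}
\item The exponents are defined, they are not all rational, and none of them is a positive integer.
\item There is an equilibrium with $xy\neq0$, and the axes are the only invariant curves.
\end{enumerate}
If the exponents are all rational and $\theta_\infty\neq0$, then any invariant curve other than the axes makes the system reducible.
\end{thmx}

By (1), the exception in Theorem \ref{ThmB} does occur, whenever the repeated exponent is irrational. Systems with $a_3\neq b_3$ are never symmetric. So Theorem \ref{ThmB} contains the independence theorems of \cite{DN,DEJ} for a single classical system, and it gives independence for the strongly minimal systems with $a_1=b_3=0$ of \cite{DN}. We do not study relations between solutions of different systems.

The proof of Theorem \ref{ThmB} uses the volume form that the flow multiplies by a constant factor. Using volume forms to control algebraic relations is an idea of \cite{DEJ}, which builds on Brestovski \cite{Brestovski}. When this form is not algebraic we argue with logarithmic forms, as in Ax \cite{Ax}. The harder case is that of rational exponents, where all the resonances occur. There we compare the families of Puiseux solutions at movable poles, which are familiar from the Kovalevskaya-Painlev\'e test. Puiseux series were used to prove strong minimality in \cite{FJMN,DN}, and Eagles and Nagloo \cite{EN} count Puiseux solutions to bound the number of interalgebraic solutions of the second Painlev\'e equation.

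Section \ref{S2} collects the results that we quote and some elementary properties of the system. In Section \ref{S3} we first deduce Theorem \ref{ThmB} from Theorem \ref{ThmA} and a statement about automorphisms. We then prove Theorems \ref{ThmA} and \ref{ThmC}, and finally that statement.

\section{Preliminaries}\label{S2}
We write $\N=\{1,2,\ldots\}$, and $k\pui$ for the field of Puiseux series over a field $k$. It is algebraically closed when $k$ is algebraically closed of characteristic zero.

\subsection{Autonomous planar systems}
A polynomial planar system over $\C$ is a derivation $v$ of $K=\C(x,y)$, and $v$ extends uniquely to the algebraic closure $F$ of $K$. We write $f'$ for $v(f)$. An irreducible curve $f=0$ is \emph{invariant} if $f$ divides $f'$. The Zariski closure over $\C$ of a solution is an equilibrium, an invariant curve or the whole plane.

An infinite definable set of solutions is \emph{strongly minimal} if each of its members has transcendence degree $0$ or $2$ over each differential field extension of $\C$. We use four known results.

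\begin{fact}[{\cite[Theorem 1.3]{JM}}]\label{FJM}
If $F$ has no differential subfield of transcendence degree $1$ over $\C$, then every generic solution has transcendence degree $0$ or $2$ over every differential field extension of $\C$.
\end{fact}

The other alternative in the cited theorem would give a dominant rational map from the plane to an abelian variety, so it does not arise.

\begin{fact}[{\cite[Proposition 5.8]{CFN}}]\label{FCFN}
A strongly minimal set of order greater than $1$ defined over $\C$ is geometrically trivial. In particular, if finitely many generic solutions in such a set are algebraically dependent over $\C$, then two of them are.
\end{fact}

\begin{fact}[{\cite[Theorem 2.1 and Proposition 3.3]{NPT}}; see also \cite{HI}]\label{FNPT}
A differential field that is finitely generated of transcendence degree $1$ over $\C$ contains one of the following:
\begin{enumerate}
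\item an element $f\notin\C$ with $f'=1$ or $f'=\lambda f$, where $\lambda\in\C$;
\item the function field of an elliptic curve $B$, with the derivation dual to a regular $1$-form;
\item the function field of a smooth projective curve $B$, with a derivation that has a pole on $B$, such that distinct differential embeddings of $\C(B)$ in any differential field have algebraically independent images.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Ax}]\label{FAx}
If $c_1,\ldots,c_n\in\C$ are linearly independent over $\Q$ and $g_1,\ldots,g_n\in F^*$ satisfy $\sum c_j\,dg_j/g_j=0$, then every $g_j$ lies in $\C$.
\end{fact}

\subsection{The Lotka-Volterra derivation}
Write \eqref{LV} as $x'=xL_1$, $y'=yL_2$, and put
\[\Delta=a_1b_2-a_2b_1,\qquad\phi=a_1x+b_2y,\qquad u=x/y.\]
The \emph{torus} is the complement of the axes. An \emph{affine function} is a polynomial of degree at most $1$.

Let $\deg$ denote any extension to $F$ of the degree function of $K$, and let $\bar f$ be the leading form of $f$. Leading forms are algebraic over $\C(x,y)$, and those of degree $0$ are algebraic over $\C(u)$. Let $\bar v$ be the homogeneous system $x'=x\bar L_1$, $y'=y\bar L_2$. We use three standard properties of valuations.
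\begin{itemize}
\item We have $\deg f'\le\deg f+1$, and the part of $f'$ of degree $\deg f+1$ is $\bar v\bar f$.
\item If $\nu$ is a valuation of $F$ over an invariant affine curve, then $\nu(f')\geq\nu(f)$.
\item If $\Gamma$ is a non-invariant irreducible affine curve, the solution $s_\Gamma\in\C(\Gamma)[[t]]^2$ issuing from its generic point is generic. It embeds $K$ in $\C(\Gamma)((t))$, and the order in $t$ is the order along $\Gamma$.
\end{itemize}
One checks that $\bar v(\bar L_1-\bar L_2)=\phi\,(\bar L_1-\bar L_2)$. If $\Delta\neq0$, there are unique $\alpha,\beta\in\C$ such that $\phi+\alpha L_1+\beta L_2$ is constant. For \eqref{NF} we have $\Delta=-\theta_\infty$, and
\begin{equation}\label{rel}
\theta_y\bar L_1+\theta_x\bar L_2+\theta_\infty\phi=0
\end{equation}
is, up to a scalar, the only linear relation between these three forms. Thus $\alpha=\theta_y/\theta_\infty$ and $\beta=\theta_x/\theta_\infty$. We speak of the \emph{rational case} if $\Delta\neq0$ and $\alpha,\beta\in\Q$, and of the \emph{irrational case} otherwise.

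\begin{lem}\label{basic}
Suppose that the system is not reducible.
\begin{enumerate}
\item No $f\in F\setminus\C$ satisfies $f'=\lambda f+\mu$, and no non-constant affine function $\ell$ satisfies $\ell'\in\C[\ell]$. Moreover $a_2b_1\neq0$, $\bar L_1\neq\bar L_2$, and $\bar L_1,\bar L_2,\phi$ span the space of linear forms.
\item There is at most one invariant curve besides the axes, and its leading form is not a monomial. In the rational case there is none.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $f'=\lambda f$ with $\lambda\neq0$, or $f'=1$, or $f'=0$. Then the norm of $f$, its trace, or a coefficient of its minimal polynomial shows that the system is reducible. If $\ell'\in\C[\ell]$, then $\ell$ or some $1/(\ell-c)$ satisfies a linear equation. This gives $a_2b_1\neq0$. If $\bar L_1=\bar L_2$, then $u'/u$ is constant. Finally, if $\Delta=0$, then $\bar L_2=\gamma\bar L_1$ with $\gamma\neq1$ and $a_1\ne0$, and $\phi-\bar L_1=(\gamma-1)a_2y$ is independent of $\bar L_1$.

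(2) Let $f$ be a product of integer powers of equations of invariant curves. Then $f'/f$ is affine, with linear part $\bar v\bar f/\bar f$. The linear factors of $\bar f$ are invariant under $\bar v$, so $\bar f=c\,x^iy^j(\bar L_1-\bar L_2)^l$. If $\bar f$ is constant, then so is $f'/f$, and hence $f\in\C$. So the group of such $f$ modulo constants embeds, by taking leading forms, in a group of rank at most $3$. This gives the first assertion. In the rational case $fx^{l\alpha-i}y^{l\beta-j}$ has constant logarithmic derivative, so $f$ is a monomial by (1).
\end{proof}

From now on $\sigma$ denotes a differential automorphism of $F$ over $\C$. We call $\sigma$ \emph{affine} if $\sigma x$ and $\sigma y$ are affine functions. The form $\Omega=dx\wedge dy/(xy)$ has Lie derivative $\phi\,\Omega$ along $v$. Hence
\begin{equation}\label{h}
\sigma\Omega=h\,\Omega,\qquad h'/h=\sigma\phi-\phi,
\end{equation}
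for some $h\in F^*$.

\begin{lem}\label{sigma}
Suppose that the system is not reducible.
\begin{enumerate}
\item $\deg\sigma x\le1$ and $\deg\sigma y\le1$.
\item If $\sigma$ fixes a non-constant affine function, then $\sigma$ is affine.
\item In the rational case $\sigma$ multiplies $x^\alpha y^\beta\Omega$ by a constant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The elements $\sigma L_1$, $\sigma L_2$ and $\sigma\phi-\phi$ are logarithmic derivatives, so they have degree at most $1$. Now use Lemma \ref{basic}(1).

(2) Choose affine coordinates $(\ell,n)$ with $\sigma\ell=\ell$. Then $\ell'=Q(\ell,n)$, where $Q$ has degree at most $2$ and involves $n$. Since $Q(\ell,\sigma n)=Q(\ell,n)$, either $\sigma n=n$, or $Q$ is quadratic in $n$ and $\sigma n$ is the other root. That root is an affine function.

(3) By \eqref{h}, the element $h\,\sigma(x^\alpha y^\beta)/(x^\alpha y^\beta)$ has derivative zero.
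\end{proof}

\section{Proofs of the theorems}\label{S3}
Most of the work goes into the following statement.

\begin{prop}\label{key}
If the system is not reducible, then every differential automorphism of $F$ over $\C$ is affine.
\end{prop}

We begin by showing that, together with Theorem \ref{ThmA}, it implies the main result.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose that the solutions are dependent. By Theorem \ref{ThmA}, two of them are interalgebraic over $\C$. Identify the first with $(x,y)$. The second is then $(\sigma x,\sigma y)$ for some $\sigma$, so by Proposition \ref{key} they are related by an affine symmetry $\tau\neq\mathrm{id}$ of the system.

A symmetry that preserves both axes is diagonal and fixes $L_1$ and $L_2$. It is the identity, because $a_2b_1\neq0$. So the affine symmetries act faithfully on the invariant lines, and $\tau$ has order $2$ or $3$. If there is a third invariant line, then by Lemma \ref{basic}(2) we are in the irrational case, the system has the form \eqref{NF}, and the line is $x-y=c$. The linear part of $\tau$ preserves $\bar v$ and permutes the forms $x$, $y$, $x-y$ up to scalars. By \eqref{rel} this permutation preserves the triple $(\theta_y,\theta_x,\theta_\infty)$, whose sum is $1$.

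If $\tau$ has order $3$, all the exponents equal $1/3$, which is the rational case. So $\tau$ is an involution. It exchanges two non-parallel lines, so it is a reflection. Its mirror is an invariant line through their common point, and hence is the remaining invariant line. The three lines are therefore concurrent. Thus $x=y$ is invariant, which means that $a=b$. The two exchanged lines have the same exponent, and by faithfulness $\tau$ is the reflection \eqref{refl}.
\end{proof}

\subsection{Strong minimality}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemma \ref{basic}(2) and Facts \ref{FJM} and \ref{FCFN}, it is enough to show that $F$ has no differential subfield of transcendence degree $1$. Suppose it has one, and apply Fact \ref{FNPT}. Case (1) is excluded by Lemma \ref{basic}(1). In the other cases we have a point of $B(F)$, and we let $g_1,\ldots,g_n$ be its distinct conjugates over $K$. For a regular $1$-form $\xi$ on $B$, the trace $\sum g_i^*\xi$ is a regular $1$-form on $\mathbb P^2$, so it vanishes. This excludes case (2), in which the trace of the form dual to the derivation takes the value $n$ on $v$.

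In case (3) the $g_i$ are algebraically independent. Hence $n\le2$, and the vanishing of the traces gives $B=\mathbb P^1$. So $g_i'=R(g_i)$, and we may assume that the rational function $R$ has a pole of order $m\geq1$ at $0$. Write the minimal polynomial of $g_1$ over $K$ as $P_0T^n+\cdots+P_n$, where the $P_i$ are forms on $\mathbb P^2$ of the same degree $d\geq1$ with no common factor. Let $\Gamma$ be a component of $P_n=0$ and $\nu$ a valuation of $F$ over it. Some root, say $g_1$, has $\nu(g_1)>0$, and then $\nu(g_1')=-m\nu(g_1)<0$. So $\Gamma$ is not an invariant affine curve.

Suppose that $\Gamma$ is a non-invariant affine curve, and embed $F$ in $\C(\Gamma)^{alg}\pui$ using $s_\Gamma$. The equation $\int_0^{g_1}dg/R(g)=t$ shows that $g_1$ lies in $\C\pui$ and has order $1/(m+1)$. So it has a second conjugate in $\C\pui$. Thus $n=2$ and $F\subseteq\C\pui$. This is absurd, because the constant terms of $s_\Gamma$ generate $\C(\Gamma)$.

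Hence $P_n$ vanishes only on the line at infinity, and to order $d$. For $\nu=-\deg$ we have $\nu(g_i')\geq\nu(g_i)-1$, so a positive $\nu(g_i)$ is at most $1/(m+1)\le1/2$. The positive values $\nu(g_i)$ add up to $d$. Therefore $n=2$, $d=1$, and both values are positive. The linear forms $P_1$ and $P_2$ then both vanish at infinity, so $1/g_1+1/g_2=-P_1/P_2$ is constant. This contradicts independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The last assertion is contained in Lemma \ref{basic}(2). Let $f\in K\setminus\C$ satisfy $f'=\lambda f+\mu$.

(1) Use the form \eqref{NF}, and subtract a constant from $f$ so that $\bar f\notin\C$. Then either $\bar v\bar f=0$, or $\deg f=-1$ and $\bar v\bar f=\mu\neq0$. In the first case $\bar f=cx^iy^j(x-y)^l$, and by \eqref{rel} the exponents are rational. In the second, $\bar f=g(u)/y$ with $g$ rational and
\[u(u-1)\frac{dg}{du}-\big((\theta_x-1)u+\theta_y\big)g=\mu.\]
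The only possible finite poles of $g$ are $0$ and $1$. A pole of order $n$ at $0$ forces $\theta_y=n$, and one at $1$ forces $\theta_\infty=n$. Growth like $u^{n-1}$ at infinity, with $n\geq1$, forces $\theta_x=n$. Hence $g=0$, a contradiction.

(2) The poles of $f$ lie on invariant curves, so $f$ is regular on the torus. Let $p$ be the equilibrium and put $g=f-f(p)$. Evaluating $f'=\lambda f+\mu$ at $p$ gives $g'=\lambda g$. So the zeros of $g$ also lie on invariant curves, which contradicts $g(p)=0$.
\end{proof}

In the rest of the paper the system is not reducible, and we prove Proposition \ref{key}.

\subsection{The irrational case}
Let $W$ be the space of forms $\sum c_j\,dg_j/g_j$, with $c_j\in\C$ and $g_j\in F^*$, that vanish on $v$. These forms are closed and proportional over $F$, so the ratio of two of them has derivative zero. Hence $\dim W\le1$.

\subsubsection{The case $W=0$}
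If $\Delta\neq0$, put $\eta=\alpha\,dx/x+\beta\,dy/y$. By \eqref{h}, the form $dh/h+\sigma\eta-\eta$ lies in $W$. If $\Delta=0$, then $\bar L_2=\gamma\bar L_1$, and $\gamma\notin\Q$ because $y/x^\gamma$ has constant logarithmic derivative. We then put $\eta=dy/y-\gamma\,dx/x$, and $\sigma\eta-\eta$ lies in $W$. In either case, expand the coefficients in a $\Q$-basis containing $1$ and apply Fact \ref{FAx}. We obtain a monomial $m\neq1$ with $\sigma m/m\in\C$. So $\sigma$ fixes the non-constant affine function $m'/m$, and Lemma \ref{sigma}(2) applies.

\subsubsection{The case $W\neq0$}
Let $\vartheta=\sum c_j\,dg_j/g_j$ span $W$, with the $c_j$ linearly independent over $\Q$ and the $g_j$ multiplicatively independent modulo $\C^*$. By Fact \ref{FAx}, the $\Q$-span $M$ of the $dg_j/g_j$ depends only on $W$. Every $\sigma$ multiplies $\vartheta$ by a scalar, and acts trivially on $M$ if this scalar is $1$. So the group of all $\sigma$ acts on $M$ through a commutative quotient. The same holds for its action on the $\C$-span $V$ of the functions $\ell_j=g_j'/g_j$. No $\ell_j$ is constant, by Lemma \ref{basic}(1).

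Write $\vartheta=J\,(L_1\,dy/y-L_2\,dx/x)$ with $J\in F$. Since $\vartheta$ is closed, $J'/J=-\phi$. The group $\Gal(F/K)$ acts on $J$ by a character, so a power of $J$ lies in $K$. Hence $J$ is a product of rational powers of equations of invariant curves. The group $\Gal(F/K(J))$ acts trivially on $M$, so $\ell_j\in K(J)$. After replacing $g_j$ by a power, we also have $g_j\in K(J)$.

The elements of $V$ have degree at most $1$, and we claim that they are integral over $\C[x,y]$. Over an invariant curve a logarithmic derivative has no pole. Over a non-invariant affine curve, $K(J)$ is unramified and $\vartheta$ is regular. So the residue $\sum c_j\nu(g_j)$ vanishes, each $g_j$ is a unit, and $\ell_j$ is regular. This proves the claim.

Decompose $V$ into eigenspaces for $\Gal(F/K)$. Each is stable under $\sigma$. Suppose that some $q\in V\setminus\{0\}$ belongs to a non-trivial character. Then
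\[q=P\prod f_i^{n_i}\]
with $P\in K$, where the $f_i$ define invariant curves and the numbers $n_i\in(0,1)$ are determined by the character. By integrality $P$ is a polynomial, and since $\deg q\le1$ it is constant. So the eigenspace is $\C q$. Then $\sigma$ fixes the non-constant affine function $q'/q$, and $\sigma$ is affine.

We may therefore assume that $V\subseteq K$. Then $V$ consists of affine functions, and we can take $g_j\in K$. If $V+\C$ contains all affine functions, $\sigma$ is affine. Otherwise $\ell=\ell_1$ satisfies $\sigma\ell=c\ell+c_0$. Choose affine coordinates $(\ell,n)$ and write $\ell'=Q(\ell,n)$, so that
\[Q(c\ell+c_0,\sigma n)=cQ(\ell,n).\]
If the quadratic part of $Q$ does not involve $n$, this shows that $\sigma n$ is a polynomial. It is affine by Lemma \ref{sigma}(1). If the quadratic part involves $n$, the terms of degree $2$ show that the degree-one parts of $\sigma\ell$ and $\sigma n$ are algebraically independent. Then $\deg\sigma f=\deg f$ for all $f\in K$, so the linear form $dg/g\mapsto\deg g$ takes the same value $\sum c_j\deg g_j$ on $\vartheta$ and on $\sigma\vartheta$.

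This value is not zero. Otherwise every $\bar g_j$ would lie in $\C(u)$. Since $\bar vu\neq0$, the relation $\sum c_j\ell_j=0$ would give $\sum c_j\,d\bar g_j/\bar g_j=0$. The $\bar g_j$ would then be constant, and so would the $\ell_j$. It follows that $\sigma\vartheta=\vartheta$. Thus $\sigma\ell=\ell$, and $\sigma$ is affine.

\subsection{The rational case}
The axes are now the only invariant curves, so every non-constant solution with $xy\neq0$ is generic. After rescaling, and possibly exchanging $x$ and $y$, there are two possibilities. Either the system is \eqref{NF} with rational exponents, $\theta_\infty\neq0$, $\theta_x,\theta_y\neq1$ and $a\neq b$; or it is
\begin{equation}\label{NF2}
x'=x(\theta_xx+y+a),\qquad y'=y\big((\theta_x-1)x+y+b\big)
\end{equation}
with $\theta_x\in\C\setminus\{1\}$, in which case $(\alpha,\beta)=(-1,0)$. Put $r_x=1/\theta_x$, $r_y=1/\theta_y$ and $r=1/\theta_\infty$ whenever these are defined.

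For \eqref{NF} we put $e=a-b$, so that $u'/u=x-y+e$. The function $H=x^\alpha y^\beta(x-y)$ has degree $r$ and $\bar vH=0$. With $P(u)=u^{\theta_y}(u-1)^{\theta_\infty}$ we have
\begin{equation}\label{H}
y=\frac{H^{\theta_\infty}}{P(u)},\qquad \varpi(u):=\frac{P(u)\,du}{u(u-1)}\ \text{ takes the value $H^{\theta_\infty}$ on $\bar v$.}
\end{equation}

Let $k$ be the algebraic closure of $\C(C)$, where $C$ is an indeterminate, and let $\PP=k\pui$ with the derivation $\partial_t$.

\begin{lem}\label{puiseux}
A solution in $\PP$ with $xy\neq0$ is of one of the following types.
\begin{itemize}
\item \emph{Regular}: $x$ and $y$ are units of $k[[t]]$.
\item \emph{Type $x$}, which occurs exactly when $\theta_x\in\Q_{>0}$. For each $C_1\in k^*$ there is one such solution $s_x(t,C_1)$, given by
\[x=-r_xt^{-1}(1+\cdots),\qquad y=C_1t^{r_x-1}(1+\cdots),\]
where the dots are power series over $\C$ in $t$ and $C_1t^{r_x}$.
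\item \emph{Type $y$}, for \eqref{NF} only: the solutions $s_y(t,C_1)$, defined symmetrically.
\item \emph{Type $\infty$}, for \eqref{NF} only: $x$ and $y$ both start with $r/t$. If $r<0$ there is one such solution, and it lies in $\C((t))^2$. If $r>0$ they are the members $s_\infty(t,C_1)\in t^{-1}\C[[t,C_1t^r]]^2$ of a family with parameter $C_1\in k$.
\end{itemize}
There is one exception, the \emph{logarithmic case}, which can occur only for $r\in\N$. In it there is no solution of type $\infty$. Instead, a series $s_\infty(t,C)$ of the same shape solves the system for a derivation $\partial_t+\epsilon t^{-1}\partial_C$ with $\epsilon\in\C^*$.
\end{lem}
\begin{proof}
The logarithmic derivatives $L_1,L_2$ have order at least $-1$. Since $\Delta\neq0$, so do $x$ and $y$. Let $X,Y$ be their coefficients of $t^{-1}$. The orders of $x$ and $y$ are $\bar L_1(X,Y)$ and $\bar L_2(X,Y)$, which leaves the listed leading terms. For \eqref{NF2}, $Y\neq0$ would give $X=0$, $Y=-1$ and $x$ of order $-1$, which is contradictory.

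Write each coordinate as its leading term times $1+\xi_i$. The vector $\xi$ has positive order and satisfies $t\xi'=N\xi+\cdots$. Here the dots are multiples of $t$, terms of order at least two in $\xi$ and, for type $x$, multiples of $C_1t^{r_x}$. The constant matrix $N$ is diagonalizable. It is zero in the regular case, and has eigenvalues $-1,0$ for type $x$ and $-1,r$ for type $\infty$. So the coefficients of $\xi$ are determined recursively, except that of $t^r$ for type $\infty$ when $r>0$. To this coefficient we may add $C_1$ times a fixed $r$-eigenvector, which is not proportional to the $(-1)$-eigenvector $(1,1)$.

If $r\in\N$, the equation for this coefficient has one compatibility condition. When it fails, we use the derivation $\partial_t+\epsilon t^{-1}\partial_C$. This adds $\epsilon$ times the eigenvector to that equation, and a suitable $\epsilon$ makes it solvable.
\end{proof}

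Two generic solutions $s,s^*$ are \emph{partners}, written $s\sim s^*$, if they are interalgebraic over $\C$. A generic solution $s\in\PP^2$ gives an embedding of $K$, which extends to $F$. The partners of $s$ are then the images of the pairs $(\sigma x,\sigma y)$. In particular, \emph{if one generic solution in $\PP$ has no partner but itself, then every $\sigma$ is the identity on $K$}. If $s$ has a coefficient outside $\C$, so do its partners. Any parameter $C_1\notin\C$ can be moved to $C$ by an automorphism of $k$. We will use the following four tools.

\smallskip\noindent\textbf{Rotation.} If $r_x\notin\Z$ and $s_x(t,C)$ has a partner in $k((t))^2$, then $s_x(t,C)\sim s_x(t,\zeta C)$ for a root of unity $\zeta\neq1$. To see this, apply an automorphism of $\PP$ over $k((t))$ that moves $t^{r_x}$. The same holds for $s_\infty$ if $r>0$ is not an integer.

\smallskip\noindent\textbf{Specialization.} Let $s\sim s^*$ have coefficients in a finitely generated $\C$-algebra, and specialize them at a complex point of it. If one of the two specializes to a generic solution, then the specialization is injective on the two-dimensional domain $\C[s,s^*]$. So the other also specializes to a generic solution, and the two specializations are equal only if $s=s^*$.

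\smallskip\noindent\textbf{Action.} For \eqref{NF}, attach to $s_x(t,C_1)$, $s_y(t,C_1)$ and $s_\infty(t,C_1)$ the elements $I=C_1^\beta$, $I=C_1^\alpha$ and $I=C_1$ of $k$. If two such solutions with non-constant parameters are partners, then
\begin{equation}\label{action}
I^*=cI+c_0\qquad\text{for some }c\in\C^*,\ c_0\in\C.
\end{equation}
Indeed, by Lemma \ref{sigma}(3) the values of
\[x^{\alpha-1}y^{\beta-1}(\partial_tx\,\partial_Cy-\partial_ty\,\partial_Cx)\]
on the two solutions differ by a constant factor. The identities $\beta(r_x-1)-\alpha=\alpha(r_y-1)-\beta=1$ and $\alpha+\beta=r-1$ show that this series starts with a non-zero constant times $t^0\,\partial_CI$.

\smallskip\noindent\textbf{Weights.} On series in fractional powers of $t$ and $Ct^{r_x}$, give $t$ weight $-1$ and $Ct^{r_x}$ weight $0$. The leading part $\bar s_x\in t^{-1}\C[[Ct^{r_x}]]^2$ of $s_x(t,C)$ solves the homogeneous system for $\partial_t$, and the ratio of its coordinates is not constant. So the weight induces $\deg$ on $K$. The same holds for $s_y$, and for $s_\infty$ when $r>0$, including the logarithmic case.

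\smallskip
In the next lemma, monomials may have rational exponents and a constant factor.

\begin{lem}\label{etale}
Suppose that there is no solution of type $y$, that no $s_\Gamma$ with $\Gamma$ in the torus has a partner of type $\infty$, and that $s_x(t,C)\not\sim s_x(t,\zeta C)$ for $\zeta\neq1$. Let $m$ be a monomial that has order $0$ on $s_x$, or any monomial if type $x$ does not occur. Then $\sigma m$ is a monomial.
\end{lem}
\begin{proof}
We may assume that $m\in K$. Let $\Gamma$ be an irreducible curve in the torus, and identify $\C(\Gamma)^{alg}$ with $k$. Every partner of $s_\Gamma$ is regular or of type $x$. In the second case $r_x\in\Z$, by rotation. So all the partners lie in $k((t))^2$, and $m$ has order $0$ on them. Thus $K(\sigma x,\sigma y)/K$ is unramified over $\Gamma$, and $\sigma m$ is a unit there. By purity of the branch locus, the normalization of the torus in this field is a finite \'etale cover. Such a cover is an isogeny of tori, and its units are monomials.
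\end{proof}

We now go through four cases.

\subsubsection{The system \eqref{NF2}}
Only regular solutions and solutions of type $x$ can occur. If there are none of type $x$, Lemma \ref{etale} shows that $\sigma x$ and $\sigma y$ are monomials. Then $\sigma L_1$ and $\sigma L_2$ are affine functions, and $\sigma$ is affine.

Otherwise put $m=x^{\theta_x-1}y^{-\theta_x}$ and $w=y/x$. We have $\bar vm/m=-y=\bar vw$, so on $\bar s_x$ the function $m\exp(-w)$ is independent of $t$. Suppose that $s_x(t,C)\sim s_x(t,\zeta C)$ with $\zeta\neq1$. Let $m_1,w_1$ and $m_2,w_2$ be the values of $m,w$ on the two leading parts. Then $m_2/m_1$ is a constant times $\exp(w_2-w_1)$, and $w_2-w_1$ is a non-constant series in $Ct^{r_x}$. Both $m_2/m_1$ and $w_2-w_1$ are leading forms of degree $0$, so they are algebraically dependent over $\C$. This is impossible, since the exponential function is transcendental.

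So Lemma \ref{etale} applies, and $\sigma m$ is a monomial. It has order $0$ on $s_x$, because $m$ has order $0$ on all the partners of $s_x$. Hence $\sigma m=cm^n$ with $n\in\Q$. Since $m'/m+y$ is constant, $\sigma y=ny+c_0$. Now
\[x^{-1}\Omega=m^{1/(1-\theta_x)}\,\frac{dm}{m}\wedge\psi(y)\,dy\]
for an algebraic function $\psi$, and Lemma \ref{sigma}(3) forces $n=1$. Therefore $\sigma$ fixes $m'/m$, and is affine.

From now on the system is \eqref{NF}.

\subsubsection{The case $r<0$}
We may assume that $\theta_x\geq\theta_y$. As $\theta_x+\theta_y>1$, we have $\theta_x>1/2$, so $r_x\notin\Z$. The number $|\beta|=\theta_x/(\theta_x+\theta_y-1)$ exceeds $1/2$ and differs from $1$, so its numerator $p$ is at least $2$.

Suppose that $s_x(t,C)$ has a partner $s^*$ other than itself. We claim that it then has one, other than itself, of the form
\begin{equation}\label{homog}
s_x(t,cC)\quad\text{or}\quad s_y(t,cC^{\theta_x/\theta_y}).
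\end{equation}
If $s^*\in k((t))^2$, this follows by rotation. Otherwise $s^*$ is of type $x$ or $y$, with a parameter $C_1$, and \eqref{action} holds with $I=C^\beta$. If $c_0=0$ we are done. If $c_0\neq0$, the extension $\C(I,C_1)/\C(I)$ is unramified over $I=0$, whereas $C$ has ramification index $p$ there. So an automorphism of $k$ fixes $C_1$ and sends $C$ to $\zeta C$ with $\zeta\neq1$. It gives $s_x(t,C)\sim s_x(t,\zeta C)$.

The series \eqref{homog} are expansions in $t$ and powers of $Ct^{r_x}$. Using weights, we obtain a $\sigma$, not the identity on $K$, and an extension of $\deg$ to $F$, with $\deg\sigma f=\deg f$ for all $f\in K$. We show that this is impossible.

Put $z=1/y$, $U=\sigma u$ and $g=y/\sigma y$. The leading form of $\sigma H/H$ has degree $0$ and is killed by $\bar v$, so it is constant. By \eqref{H}, there are non-zero constants $c,c'$ with
\[\varpi(\bar U)=c\,\varpi(u),\qquad\bar g=c'P(\bar U)/P(u).\]
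Choose a point over $u=1$ of the smooth projective curve on which these functions are defined. There $\varpi(u)$ has a pole of order greater than $1$, as $\theta_\infty<0$. Since $\theta_x>0$, the value $U_0$ of $\bar U$ at this point is $1$, or else it is $0$ and $\theta_y<0$. Comparing orders in the first equation shows that $P(\bar U)$ and $P(u)$ have the same order. So $\bar g$ takes a finite value $g_0\neq0$.

The Zariski closure $Z$ of $(z,u,U,g)$ in $\C^3\times\C^*$ is an irreducible surface. It is invariant under the vector field $zv$, which reads
\begin{align*}
\dot z&=-z\big((\theta_x-1)u+\theta_y+bz\big),&\dot u&=u(u-1+ez),\\
\dot U&=U\big((U-1)/g+ez\big),&\dot g&=g\big((\theta_x-1)u+\theta_y\big)-(\theta_x-1)U-\theta_y.
\end{align*}
The invariant curve $(0,u,\bar U,\bar g)$ lies in $Z$ and passes through $p_0=(0,1,U_0,g_0)$. The coordinate $u$ is not constant on this curve, while $\{z=0,\ u=1\}$ is invariant. So $p_0$ is a zero of the vector field. Hence $g_0=1$ if $U_0=1$, and $g_0=-\theta_y/\theta_\infty$ if $U_0=0$. The eigenvalues at $p_0$ are
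\[\theta_\infty,\qquad1,\qquad-\theta_\infty,\qquad\text{and}\quad 1\ \text{ or }\ \theta_\infty/\theta_y\ \text{ respectively}.\]
Only the first is negative, and the others are positive. So the unstable manifold is $\{z=0\}$, and the stable manifold is a complex curve $\Sigma$ transverse to it.

Take points of $Z$ with $z\neq0$ tending to $p_0$, and follow them backwards in real time until they leave a small ball. The exit points accumulate on $\Sigma\setminus\{p_0\}$, so $\Sigma\subseteq Z$. The projection of $\Sigma$ to the $(z,u)$-plane is Zariski dense, because the torus contains no invariant algebraic curve. Hence $\Sigma$ is Zariski dense in $Z$. But $\Sigma$ lies in the invariant manifold $\{U=0\}$ if $U_0=0$, and in $\{U=u,\ g=1\}$ if $U_0=1$. So either $\sigma x=0$ or $\sigma$ is the identity on $K$, a contradiction.

\subsubsection{The case where $r>0$ is not an integer, and the logarithmic case}
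We first show that every partner $s^*$ of $s_\infty(t,C)$ is a translate $s_\infty(t,C+c_0)$ with $c_0\in\C$.

Suppose that $r\notin\Z$. A relation $s_\infty(t,C)\sim s_\infty(t,cC+c_0)$ with $c\neq1$ is impossible, as one sees by specializing at $C=c_0/(1-c)$. By rotation, $s^*$ is therefore not regular. If $s^*=s_x(t,C_1)$, then $C_1^\beta=cC+c_0$ with $\beta>0$. Specializing at $C_1=0$ sends $s^*$ into an axis and $s_\infty$ to a generic solution, which is impossible. Type $y$ is excluded in the same way. So $s^*$ is of type $\infty$, and it is a translate by \eqref{action}.

In the logarithmic case, give $\PP$ the derivation $\partial_t+\epsilon t^{-1}\partial_C$. For $\lambda\in\C$, the operator $\lambda+\epsilon\partial_C$ on $k$ is injective if $\lambda\neq0$, and has kernel $\C$ if $\lambda=0$. So the constants of $\PP$ are $\C$. As before $s^*$ has order at least $-1$, and its part $(X,Y)/t$ of order $-1$ solves the homogeneous system. If $XY(X-Y)\neq0$, the value of $H$ on this part would be a non-zero constant of order $-r$. So this part lies on one of the three invariant lines of $\bar v$, where the system reduces to an equation $f'=cf^2$. It follows that $X,Y\in\C$. The recursion of Lemma \ref{puiseux} now applies, and by the property of $\lambda+\epsilon\partial_C$ its free parameters lie in $\C$. So $s^*$ is a translate, or it lies in $\C\pui^2$. The latter is impossible for a partner of $s_\infty(t,C)$.

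Now suppose that $\theta_x,\theta_y>0$ and that some partner has $c_0\neq0$. Write $\bar s_\infty=(\bar x,\bar y)$. The leading part of $s^*-s_\infty$ is $c_0\,\partial_C\bar s_\infty$, so $\partial_C\bar x$ is algebraic over $\C(\bar x,\bar y)$. So is $C$, which is a constant multiple of $H(\bar s_\infty)$. By the identity
\[t\,\partial_t\bar x=rC\,\partial_C\bar x-\bar x,\]
so is $t$. Then $T=t\,H(\bar s_\infty)^{\theta_\infty}$ has weight $0$, so it is an algebraic function of $u$. By \eqref{H}, $dT=\varpi(u)$. All three exponents are positive, so $\varpi(u)$ is a non-zero holomorphic form on a compact Riemann surface. It cannot be exact. Thus $s_\infty(t,C)$ has no partner but itself.

Otherwise we may assume that $\theta_y\le0$, so that type $y$ does not occur. All the translates have the same leading part. The partners of $(x,y)$ generate a normal extension of $K$, whose Galois group permutes them and acts transitively on the extensions of $\deg$. So $\overline{\sigma x}=x$ and $\overline{\sigma y}=y$ for every $\sigma$ and every extension of $\deg$. By weights, $s_x(t,C)\not\sim s_x(t,\zeta C)$ for $\zeta\neq1$. No $s_\Gamma$ has a partner of type $\infty$, by the first step. Hence Lemma \ref{etale} gives a monomial $m\in K\setminus\C$ such that $\sigma m$ is a monomial. Its leading form is $m$, so $\sigma m=m$. Then $\sigma$ fixes $m'/m$, and is affine.

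\subsubsection{The case $r\in\N$ with no logarithm}
Now $s_\infty(t,C)\in k((t))^2$. Put $\rho=b/a$ if $a\neq0$, so that $\rho\neq1$. We call $s_x$ \emph{rigid} if $s_x(t,C)\not\sim s_x(t,cC)$ for all $c\in\C^*\setminus\{1\}$.

\begin{lem}\label{rigid}
If $r_x>0$ is not an integer and $s_x$ is not rigid, then $a\neq0$, and either $\rho\in\N$ or $-r_x-\rho\in\N$.
\end{lem}
\begin{proof}
Expand in powers of $C$:
\[s_x(t,C)=(\xi+Cx_1+\cdots,\ Cy_1+\cdots).\]
The $C$-adic valuation has residue field $\C(\xi)$ on $K$. If $(x^*,y^*)=s_x(t,cC)$ is a partner, the residue $(c-1)x_1/y_1$ of $(x^*-x)/y$ is algebraic over $\C(\xi)$. The system gives
\[\xi'=\xi(\theta_x\xi+a),\qquad \frac{y_1'}{y_1}=(\theta_x-1)\xi+b,\qquad\Big(\frac{x_1}{\xi'}\Big)'=\frac{(\theta_y-1)y_1}{\theta_x\xi+a}.\]
So $g=x_1/((\theta_y-1)\xi'y_1)$ is an algebraic solution of
\[\xi(\theta_x\xi+a)\frac{dg}{d\xi}+\big((\theta_x-1)\xi+b\big)g=\frac1{\theta_x\xi+a}.\]
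Averaging over conjugates, we obtain a rational solution $g$.

As $r_x\notin\Z$, the leading terms on the left do not cancel at infinity, so $g$ has a double zero there. Thus $g$ has at least two poles, counted with multiplicity. They can lie only at $0$ and $-ar_x$. If $a=0$, then $b\neq0$ and the pole at $0$ is simple, a contradiction. If $a\neq0$, a pole of order $n$ at $0$ forces $\rho=n$. A pole of order $n\geq2$ at $-ar_x$ forces $\rho+r_x=1-n$.
\end{proof}

We need a transformation that exists when $\theta_y=1/2$ and $\theta_x\neq0$; see \cite{MO,Maier} for transformations of this kind. One checks directly that
\begin{equation}\label{back}
(x,y)\longmapsto\Big(x+ar_x,\ \frac{xy}{x+ar_x}\Big)
\end{equation}
maps \eqref{NF} birationally to the system with the same exponents and with $(a,b)$ replaced by $(-a,b+ar_x)$. It replaces $\rho$ by $-r_x-\rho$, and it preserves solutions of type $\infty$.

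The absence of a logarithm restricts the number
\[A=\frac{(r-1)a}{r(b-a)},\]
which equals $(1-1/r)/(\rho-1)$ when $a\neq0$.

\begin{lem}\label{nolog}
The following hold.
\begin{enumerate}
\item $r\geq3$.
\item If $A$ is real, the inequalities $\theta_y\le\frac12$, $A>-\theta_x$ and $A\geq2\theta_y-1$ do not all hold.
\item The numbers $r_x$ and $r_y$ do not both belong to $\N$.
\end{enumerate}
\end{lem}
\begin{proof}
On $s_\infty(t,0)$ the function $w=x-y$ is regular at $t=0$. It satisfies $w'=w(\theta_xx+\theta_yy)+ax-by$, so its value $w_0$ at $t=0$ satisfies $(1-1/r)w_0=-e\neq0$. Hence $r\geq2$ and $a=Aw_0$. The function $z=1-u=-w/y$ has a simple zero at $t=0$. So $w=w_0(1+U)$ with $U=\sum_{j\geq1}U_jz^j$. Dividing the equation for $w'$ by $z'=-(1-z)(w+e)$ gives
\[z(1-z)(1+rU)\frac{dU}{dz}=(1+U)\big((r-1)U-rz(\theta_x+A+\theta_xU)\big).\]
Write $U^2=\sum V_jz^j$, and put $D_j=U_j-U_{j-1}$ and $E_j=V_j-V_{j-1}=\sum_{0<i<j}U_iD_{j-i}$. Comparing coefficients, and using $\theta_x+\theta_y=1-1/r$, we get $(r-2)U_1=r(\theta_x+A)$ and, for $j\geq2$,
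\begin{equation}\label{rec}
(r-1-j)D_j=r(1-2\theta_y+A)U_{j-1}+\Big(\frac{rj}2-r+1\Big)E_j+r\Big(\frac12-\theta_y\Big)V_{j-1}.
\end{equation}
If $A=-\theta_x$, then $U=0$ solves the differential equation, so the line $x-y=w_0$ is invariant. This is excluded. Hence $r\geq3$ and $U_1\neq0$.

(2) Suppose that the inequalities hold. Then $U_1>0$, and the coefficients on the right of \eqref{rec} are non-negative. By induction $D_j\geq0$ for $j\le r-2$. For $j=r-1$ the left side vanishes, while the right side is at least $E_j\geq U_1^2>0$.

(3) Up to exchanging $x$ and $y$, the possible triples $(r_x,r_y,r)$ are
\[(3,3,3),\qquad(6,2,3),\qquad(4,2,4),\qquad(3,2,6).\]
For the first, \eqref{rec} with $j=2$ reads $2U_1^2=0$. For the others put $q=U_1$, so that $rA=(r-2)(q-\frac12)$. If $r=3$, the equation for $j=2$ is equivalent to $q(4q-1)=0$. If $r=4$, then $U_2=3q^2$, and the equation for $j=3$ is equivalent to $q^2(4q-1)=0$. If $r=6$, then
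\[U_2=\tfrac13q(5q+1),\qquad U_3=10q^3,\qquad U_4=\tfrac19q^2(1795q^2-230q-35),\]
and the equation for $j=5$ is equivalent to $q^2(4q-1)(16q-1)(12q+1)=0$.

The value $q=1/4$ means that $\rho=-r_x-1$. Then \eqref{back} leads to a system with $a=b$, which is reducible. The two remaining values give $r=6$ and $\rho\in\{-13/7,-8/7\}$. For $(r_x,r_y)=(3,2)$ the function $f=xy$ satisfies $K=\C(f,f')$ and
\[f''=\kappa f'-\pi f+\tfrac16f^2,\qquad\kappa=3a+2b,\quad\pi=(a+b)(2a+b).\]
Both values of $\rho$ give $\pi=-6\kappa^2/25$, the classical integrable case of this equation (compare \cite{AZ}). Replacing $f$ by $f-6\pi$ changes the sign of $\pi$, and yields the equation attached to $a=b=\kappa/5$. So the system is again reducible.
\end{proof}

We now arrange that
\begin{equation}\label{goal}
r_x>0,\quad r_x\notin\Z,\quad s_x\text{ is rigid},\quad\text{and either }\theta_y=\tfrac12\text{ or }\theta_y<2\theta_x.
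\end{equation}
Our aim is to prove that generic solutions have no other partners. This property depends only on the differential field $K$, so we are free to exchange $x$ and $y$ and to apply \eqref{back}.

Suppose first that one of $\theta_x,\theta_y$ is $1/2$, say $\theta_y$. By Lemma \ref{nolog}, $r_x$ is positive and not an integer. Using \eqref{back}, we may assume that $a=0$ or $-r_x-\rho\notin\N$. If $s_x$ were not rigid, Lemma \ref{rigid} would give $\rho\geq2$. Then $A>0$, contrary to Lemma \ref{nolog}(2).

Otherwise take $\theta_x\geq\theta_y$. Then $\theta_x\geq1/3$, with equality only for the triple $(3,3,3)$. So $r_x\notin\Z$. Suppose that $\theta_y\le1/3$ and that $s_x$ is not rigid. By Lemma \ref{rigid}, $A$ is real and
\[A>-\frac1{2+r_x}=-\frac{\theta_x}{1+2\theta_x}>-\theta_x.\]
If $\theta_y\le0$, then $A>-1/2>2\theta_y-1$. If $\theta_y>0$, then $\theta_x<1$ and $A>-1/3\geq2\theta_y-1$. Both contradict Lemma \ref{nolog}(2).

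Finally, suppose that $\theta_y>1/3$. Then $\theta_y<1/2$ and $\theta_x<2/3$, so neither $r_x$ nor $r_y$ is an integer. If neither $s_x$ nor $s_y$ were rigid, Lemma \ref{rigid} would show that $\rho$ and $1/\rho$ both have absolute value greater than $1$. So one of them is rigid, and we call it $s_x$. Both exponents lie in $(1/3,2/3)$, so $\theta_y<2\theta_x$. This establishes \eqref{goal}.

Suppose now that $s_x(t,C)$ has a partner $s^*$ other than itself. By rotation and rigidity, $s^*\notin k((t))^2$. So $s^*$ is of type $x$ or $y$, with a parameter $C_1$, and \eqref{action} holds with positive exponents. If $c_0\neq0$, specializing at $C=0$ sends $s_x$ into an axis and $s^*$ to a generic solution. Hence $c_0=0$. By rigidity $s^*$ is of type $y$, and $\theta_y\neq1/2$ since $s^*\notin k((t))^2$.

Now $C$ is a constant times $C_1^{\theta_y/\theta_x}$. The exponent is an integer, for otherwise an automorphism of $k$ over $\C(C_1)$ would contradict rigidity. By \eqref{goal} we get $\theta_y=\theta_x$ and $s^*=s_y(t,cC)$. The constant $c$ is unique, since a second value $\tilde c$ would give $s_x(t,C)\sim s_x(t,(c/\tilde c)C)$.

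So $(x,y)$ has exactly one partner $(\sigma x,\sigma y)$ other than itself. It is fixed by $\Gal(F/K)$, so it lies in $K^2$, and it exchanges the types $x$ and $y$. For a curve $\Gamma$ in the torus, the other partner of $s_\Gamma$ is therefore regular or of type $\infty$. Thus $\sigma u$ has order $0$ along $\Gamma$, and $\sigma y$ does not vanish along $\Gamma$. It follows that $\sigma u$ is a monomial. Its orders on $s_x$ and $s_y$ are $r_x$ and $-r_x$, so $\sigma u=c'/u$ for a constant $c'$. Taking logarithmic derivatives gives $\sigma(x-y)=-(x-y)-2e$, and so
\[\sigma y=\frac{\sigma(x-y)}{\sigma u-1}=\frac{x\,(x-y+2e)}{x-c'y}.\]
Since $e\neq0$, this vanishes along the line $x-y+2e=0$, a contradiction.

Hence $s_x(t,C)$ has no partner but itself. This completes the proof of Proposition \ref{key}, and with it that of Theorem \ref{ThmB}. \qed

\end{document}
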